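# A short proof that ranks are realized by soft operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asadi-Vasfi, Thiel and Vilalta proved that, in a stable C\*-algebra with the Global Glimm Property, every positive element $a$ Cuntz dominates a soft element of the same rank. We prove this directly from the definitions, using one explicit perturbation and Baire's theorem. The proof does not need stability. It shows that a generic nowhere invertible positive element $b$ of $\overline{aAa}$ is soft and satisfies $a\oplus b\sim b\oplus b$. We also give a short proof of the version for abstract Cuntz semigroups.

## 1. Introduction

Let $A$ be a C\*-algebra. An element $b\in A_+$ is *soft* if $\overline{bAb}$ has no nonzero unital quotient [TV2].

The algebra $A$ has the *Global Glimm Property* if, for all $x\in A_+$ and $\eta>0$, there is $r\in\overline{xAx}$ such that $r^2=0$ and $(x-\eta)_+$ lies in the closed ideal generated by $r$. The property is due to Kirchberg and Rørdam [KR2]. We use the formulation in [ATV]; see also [TV1, Theorem 3.6].

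We write $\precsim$ and $\sim$ for Cuntz subequivalence and equivalence, and $\mathrm{QT}(A)$ for the cone of lower semicontinuous $[0,\infty]$-valued 2-quasitraces. The *rank* of $a\in A_+$ is the function $\tau\mapsto d_\tau(a)=\lim_k\tau(a^{1/k})$ on $\mathrm{QT}(A)$.

### Known results

The main theorem of [ATV] is the following.

> **Theorem** (Asadi-Vasfi–Thiel–Vilalta [ATV, Theorem 5.11]). Let $A$ be a stable C\*-algebra with the Global Glimm Property. For every $a\in A_+$ there is a soft $b\in A_+$ with $b\precsim a$ and $d_\tau(b)=d_\tau(a)$ for all $\tau\in\mathrm{QT}(A)$.

As explained in [ATV], the stable rank one case goes back to the rank realization theorem of Antoine, Perera, Robert and Thiel [APRT, Theorem 7.13]. More recently, Thiel [T] proved that the Global Glimm Property implies density of ranks on traces. That result is approximate and concerns traces, whereas the theorem above is exact and concerns all quasitraces.

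To my knowledge, the proof in [ATV] is the only one in the literature. It has three stages.

1. The hypothesis is translated into a divisibility property of the Cuntz semigroup [TV1, Theorem 3.6].
2. A theorem on abstract Cuntz semigroups is proved [ATV, 5.2–5.10]. This uses the axioms (O5)–(O7), ideal-filteredness, the theory of strongly soft elements, infima with idempotents, and a Löwenheim–Skolem reduction.
3. The resulting Cuntz class is shown to have a soft representative [ATV, 3.1–3.3].

### What is new

Our proof uses none of these stages, and it gives a stronger statement. Call an element $b$ of a C\*-algebra $B$ *nowhere invertible* if $\pi(b)$ is a noninvertible operator for every nonzero irreducible representation $\pi$ of $B$.

**Theorem 1.** *Let $A$ be a C\*-algebra with the Global Glimm Property, let $a\in A_+$, and put $B=\overline{aAa}$. Let $X$ be the set of nowhere invertible positive elements of $B$. Then $X$ is nonempty and norm closed, and it contains a dense $G_\delta$ set of soft elements $b$ satisfying*
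$$a\oplus b\sim b\oplus b .$$
*Every such $b$ satisfies $b\precsim a$ and $d_\tau(b)=d_\tau(a)$ for all $\tau\in\mathrm{QT}(A)$.*

Thus stability is unnecessary, $b$ can be taken inside $\overline{aAa}$, and the conclusion holds generically. In addition, the equality of ranks comes from the identity $[a]+[b]=2[b]$ of Cuntz classes. In [ATV, Lemma 6.5] this identity is obtained when the Cuntz semigroup is countably based and left-soft separative. We need neither assumption.

Theorem 1 is proved in Section 3, using only the four standard facts listed in Section 2. Section 4 is independent of that proof. It adapts the argument to give a short proof of the abstract result [ATV, Theorem 5.10].

Three ideas are borrowed. Cancelling in $d_\tau(a)+d_\tau(b)\le 2d_\tau(b)$ is how equality of ranks is obtained in [ATV]. Detecting softness by spectrum near zero comes from [TV2, Proposition 3.6]. Using $(\varepsilon-b)_+$ as a complement to $(b-\varepsilon)_+$ is a standard device; compare [RW, Lemma 7.1].

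## 2. Standard facts

Write $\widehat B$ for the spectrum of a C\*-algebra $B$. Representations of $B$ are extended unitally to $\widetilde B=B\oplus\mathbb C1$.

**(F1)** If $D$ is a hereditary subalgebra of a C\*-algebra $C$, then every closed ideal of $D$ has the form $D\cap I$ for a closed ideal $I$ of $C$ [M, Theorem 3.2.7].

**(F2)** For $x\in B$, the function $\pi\mapsto\|\pi(x)\|$ is lower semicontinuous on $\widehat B$. For $\delta>0$, the set $\{\pi:\|\pi(x)\|\ge\delta\}$ is compact, though not necessarily Hausdorff [D, 3.3.2 and 3.3.7].

**(F3)** For positive matrices $x,y$ over $B$, the relation $x\precsim y$ means that $v_kyv_k^*\to x$ for some matrices $v_k$ over $B$. It is transitive and compatible with $\oplus$. It holds if $x$ lies in the hereditary subalgebra generated by $y$, in particular if $\lambda x\le y$ for some $\lambda>0$. Moreover, $z^*z\sim zz^*$ for every $z$, and $x+y\precsim x\oplus y$, with equivalence when $xy=0$ [KR1, Section 2].

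**(F4)** Each $d_\tau$ is monotone for $\precsim$ and additive for $\oplus$ [ERS, Section 4].

## 3. Proof of Theorem 1

We may assume that $a\neq0$. The set $X$ contains $0$. It is closed because the noninvertible operators on a Hilbert space form a closed set. Hence $X$ is a nonempty complete metric space.

Since $a$ is strictly positive in $B$, the operator $\pi(a)$ is injective for every $\pi\in\widehat B$. In particular, the compact sets
$$K_n=\{\pi\in\widehat B:\|\pi(a)\|\ge 1/n\},\qquad n\ge1,$$
increase to $\widehat B$.

Call $x\in B$ *$n$-full* if $\pi(x)\ne0$ for all $\pi\in K_n$. By (F2), $\|\pi(x)\|$ is then bounded away from zero on $K_n$. So the $n$-full elements form an open subset of $B$.

Let $U_n$ be the set of $b\in X$ that satisfy the following two conditions:

- **(S$_n$)** The element $(b-nb^2)_+$ is $n$-full.
- **(R$_n$)** There is $v\in M_2(B)$ with $\|v(b\oplus b)v^*-a\oplus b\|<2/n$.

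Condition (S$_n$) says that the spectrum of $\pi(b)$ meets $(0,1/n)$ for every $\pi\in K_n$. Both conditions are open in $b$, so $U_n$ is open in $X$.

**Lemma.** *The set $U_n$ is dense in $X$.*

The idea is to choose a square-zero element $r$ where $b$ is small. We then enlarge the support of $b$, leaving a hole under $r^*r$. The hole keeps the new element nowhere invertible, and the equivalent element $rr^*$ compensates for it in (R$_n$).

*Proof.* Let $b\in X$ and $0<\varepsilon\le 1/(2n)$. Put
$$a_0=(a-1/n)_+,\qquad b_0=(b-\varepsilon)_+,\qquad c=(\varepsilon-b)_+\in\widetilde B .$$
Then $b_0c=0$. For every $\pi\in\widehat B$ we have $\pi(c)\neq0$, because $\pi(b)$ is not invertible. Since $\pi(a)$ is positive and injective, also $\pi(cac)\ne0$. Hence $cac$ is $n$-full, and so is $(cac-\eta)_+$ for some $\eta>0$.

Apply the Global Glimm Property to $cac$ and $\eta$. We obtain $r$ in the hereditary subalgebra generated by $cac$, with $r^2=0$, such that $(cac-\eta)_+$ lies in the closed ideal of $A$ generated by $r$. By (F1), applied to the ideals $\ker\pi$ of $B$, the element $r$ is $n$-full. Rescale it so that $\|\pi(r)\|>1$ for all $\pi\in K_n$, and put
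$$s=r^*r,\qquad t=rr^*,\qquad g=(1-s)_+\in\widetilde B .$$
The elements $b_0,s,t$ are pairwise orthogonal. Define
$$b'=b_0+w,\qquad\text{where}\qquad w=\lambda\,(t+ga_0g)$$
and $\lambda>0$ is so small that $\|w\|\le\varepsilon$. Then $b'\in B_+$ and $\|b'-b\|\le2\varepsilon$. We check that $b'\in U_n$.

*The element $b'$ is nowhere invertible.* Given $\pi\in\widehat B$, it suffices to find $z\in\widetilde B$ with $\pi(z)\ne0$ and $\pi(b'z)=0$.

- If $\pi\in K_n$, take $z=(s-1)_+$. It is annihilated by $b_0$, $t$ and $g$, and $\pi(z)\neq0$ because $\|\pi(s)\|>1$.
- If $\pi\notin K_n$, then $\pi(a_0)=0$, so $\pi(b')=\pi(b_0+\lambda t)$. Take $z=s$ if $\pi(r)\ne0$, and $z=c$ if $\pi(r)=0$.

*Condition* (S$_n$). Since $b't=wt$ and $n\|w\|\le\frac12$, we have
$$t(b'-nb'^2)t=t(w-nw^2)t\ \ge\ \tfrac12\,twt\ \ge\ \tfrac\lambda2\,t^3 .$$
For $\pi\in K_n$ we have $\pi(t)\ne0$. So the self-adjoint operator $\pi(b'-nb'^2)$ has nonzero positive part.

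*Condition* (R$_n$). Functional calculus gives $g^2+s\ge\frac34$. By (F3),
$$a_0\ \precsim\ a_0^{1/2}g^2a_0^{1/2}+a_0^{1/2}sa_0^{1/2}\ \precsim\ ga_0g\oplus s\ \sim\ ga_0g\oplus t .$$
The elements $t$ and $b_0$ are orthogonal, and both $\lambda ga_0g$ and $\lambda t+b_0$ are at most $b'$. Therefore
$$a_0\oplus b_0\ \precsim\ ga_0g\oplus(\lambda t+b_0)\ \precsim\ b'\oplus b' .$$
Since $\|a_0\oplus b_0-a\oplus b'\|\le1/n$, condition (R$_n$) follows from the definition of $\precsim$. ∎

By Baire's theorem, $\bigcap_nU_n$ is a dense $G_\delta$ subset of $X$. Let $b$ belong to it.

**The element $b$ is soft.** Suppose that $D=\overline{bAb}\subseteq B$ has a nonzero unital quotient. By (F1), this quotient is $D/(D\cap I)\subseteq B/I$ for a proper closed ideal $I$ of $B$. The image $\bar b$ of $b$ is strictly positive in $D/(D\cap I)$, hence invertible there. So $\bar b\le n\bar b^2$ for all large $n$.

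Choose $\pi\in\widehat B$ vanishing on $I$. For all large $n$ we have both $\pi((b-nb^2)_+)=0$ and $\pi\in K_n$. This contradicts (S$_n$).

**The element $b$ has the same rank as $a$.** The conditions (R$_n$) together say that $a\oplus b\precsim b\oplus b$. Also $b\precsim a$, because $b\in\overline{aAa}$. Thus $a\oplus b\sim b\oplus b$. For $\tau\in\mathrm{QT}(A)$, (F4) gives
$$d_\tau(b)\le d_\tau(a)\qquad\text{and}\qquad d_\tau(a)+d_\tau(b)=2d_\tau(b).$$
If $d_\tau(b)=\infty$, the first relation gives $d_\tau(a)=\infty$. Otherwise, cancel $d_\tau(b)$ in the second. This completes the proof of Theorem 1. ∎

## 4. The version for abstract Cuntz semigroups

A *Cu-semigroup* is a positively ordered monoid in which increasing sequences have suprema, every element is the supremum of a $\ll$-increasing sequence, and addition preserves $\ll$ and suprema of increasing sequences. Here $x\ll y$ ("$x$ is way below $y$") means that every increasing sequence with supremum at least $y$ has a term at least $x$. Put $\infty x=\sup_kkx$.

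We freely use two immediate consequences of these axioms. Finitely many elements way below $z$ are way below a common $z'\ll z$. Also,
$$y\ll\infty z\quad\Longrightarrow\quad y\ll\infty z'\ \text{ for some } z'\ll z. \tag{$*$}$$

The hypotheses of [ATV, Theorem 5.10] are as follows.

- **(O5)** If $x+y\le z$, $x'\ll x$ and $y'\ll y$, there is $c$ with $y'\ll c$ and $x'+c\le z\le x+c$.
- **(O6)** If $x'\ll x\ll y+z$, there are $p\le x,y$ and $q\le x,z$ with $x'\le p+q$.
- **(O7)** If $x'\ll x\le w$ and $y'\ll y\le w$, there is $z$ with $x',y'\ll z$, $z\le w$ and $z\le x+y$.
- **$(2,\omega)$-divisibility.** If $x'\ll x$, there is $s$ with $2s\le x$ and $x'\le\infty s$.

An element $w$ is *strongly soft* if for every $w'\ll w$ there is $t$ with $w'+t\ll w$ and $w'\ll\infty t$.

**Theorem 2.** *Let $S$ be a $(2,\omega)$-divisible Cu-semigroup satisfying (O5)–(O7). Let $u'\ll u\le x$ in $S$, with $u$ strongly soft (for instance, $u'=u=0$). Then there is a strongly soft $w$ with*
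$$u'\ll w\le x\qquad\text{and}\qquad x+w=2w .$$

In particular $x\le\infty w$, and the cancellation used above shows that every functional on $S$ agrees on $x$ and $w$. So Theorem 2 contains [ATV, Theorem 5.10].

*Proof.* The role of $X$ is played by
$$P=\{v\in S:\ v\ll h\le\infty c\ \text{ and }\ h+c\le x\ \text{ for some }h,c\in S\}.$$
Choosing $u'\ll h\ll u$ and using that $u$ is strongly soft, we see that $u'\in P$.

**Claim.** *Given $v\in P$ and $y\ll x$, there are $v^+\in P$ and $t\in S$ with*
$$v+t\ll v^+,\qquad v\ll\infty t,\qquad v+y\le2v^+ .$$

Take $h,c$ as in the definition of $P$. Choose $v\ll h_0\ll h_1\ll h_2\ll h$, and choose $c'\ll c$ with $h_2\le\infty c'$. Applying (O5) to $h_2+c\le x$ gives $e\ge c'$ with
$$h_1+e\le x\le h_2+e\le\infty e .$$

Choose $z$ with $h_0,y\ll z\ll x$. By $(*)$ and divisibility, there is $s$ with $2s\le e$ and $z\ll\infty s$. Choose $t\ll s_0\ll s_1\ll s$ with $z\le\infty t$. Then $v\ll\infty t$. Applying (O5) to $s_1+(h_1+s)\le x$ gives $d$ with
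$$s_0+d\le x\le s_1+d\qquad\text{and}\qquad h_0+s_1\le d .$$

Since $y\ll z\ll s_1+d$, interpolation and (O6) give $p\le z,s_1$ and $q\le z,d$ with $y\ll p+q$. Choose $p'\ll p$ and $q'\ll q$ with $y\le p'+q'$. In each of the relations
$$v+t\ll h_0+s_0,\qquad v+p'\ll h_0+p,\qquad q'\ll q,$$
the right side is below both $d$ and $\infty s_0$. Two applications of (O7) give $f\le d,\infty s_0$ such that all three left sides are way below $f$. Choose $v^+\ll f$ such that they are also way below $v^+$.

Then $v^+\in P$, because $f\le\infty s_0$ and $f+s_0\le x$. Moreover $v+t\ll v^+$ and $v+y\le(v+p')+q'\le2v^+$. This proves the Claim.

Now let $(y_n)_{n\ge0}$ be a $\ll$-increasing sequence with supremum $x$. Starting from $v_0=u'$, the Claim gives $v_n\in P$ and $t_n\in S$ with
$$v_n+t_n\ll v_{n+1},\qquad v_n\ll\infty t_n,\qquad v_n+y_n\le2v_{n+1}.$$
Put $w=\sup_nv_n$. Then $u'\ll w\le x$. The third relation gives $w+x\le2w$, hence $w+x=2w$. If $w'\ll w$, then $w'\le v_n$ for some $n$, so $w'+t_n\ll w$ and $w'\ll\infty t_n$. Thus $w$ is strongly soft. ∎
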